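\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bG}{\overline{G}}
\newcommand{\tr}{{\mathsf T}}
\newcommand{\dto}{\xrightarrow{\ d\ }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The elephant random walk with arbitrary recent memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
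We study the elephant random walk that remembers only its last $m_n$ steps at time $n$, for an arbitrary sequence $m_n$. Either the walk is recurrent, or it converges almost surely, after normalization, to an atomless non-Gaussian limit. When $m_n\to\infty$, the first alternative is equivalent to asymptotic normality. If forgotten steps are never recalled, an explicit series decides between the two. For $p\le 3/4$ the walk is asymptotically normal for every sequence $m_n$. We extend the phase transition found by Hu and Xue for $m_n=\lfloor cn\rfloor$ to all sequences with $m_n/n\to c\in(0,1]$, and show that both alternatives occur at the critical point. We also prove the conjecture of Gut and Stadtm\"uller that the limiting variance is $1/(4(1-p)^2)$ when the memory grows slowly, and we determine exactly how fast it may grow.
\end{abstract}

\section{Introduction and main results}

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} is a walk on $\mathbb Z$ in which each step is a noisy copy of an earlier one. Fix $p\in(0,1)$ and nonempty sets $\M_n\subset\{1,\dots,n-1\}$, $n\ge2$. The first step $X_1$ is a fair sign. For $n\ge 2$, an index $U_n$ is drawn uniformly from $\M_n$, and
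\[
X_n=\begin{cases}+X_{U_n}&\text{with probability }p,\\-X_{U_n}&\text{with probability }1-p,\end{cases}
\]
all these choices being independent. The position of the walk is $S_n=X_1+\dots+X_n$.

With full memory, $S_n$ is asymptotically normal for $p\le3/4$, while for $p>3/4$ the ratio $S_n/n^{2p-1}$ converges a.s.\ to a non-Gaussian limit \cite{BB,Bercu,CGS}. The walk is recurrent in the first case and transient in the second; see \cite{Qin}. This paper concerns the \emph{recent memory}
\[
\M_n=\{n-m_n,\dots,n-1\},\qquad 1\le m_n\le n-1 .
\]
For constant $m_n$, the ratio $S_n/\sqrt n$ is asymptotically normal for every $p$ \cite{BenAri,GS21}. In the closing remarks of \cite{GS22}, Gut and Stadtm\"uller made two conjectures. The first is that normality persists for increasing $m_n$. The second is that, if $m_n$ does not increase too rapidly, there is no phase transition and the asymptotic variance is $1/(4(1-p)^2)$.

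Hu and Xue \cite{HX} recently treated $m_n=\max\{\lfloor cn\rfloor,1\}$ and found that the first conjecture fails there. To state their result, put $a=2p-1$ and
\[
p_c=\frac{3+\sqrt{1-c}}4\quad(0\le c\le1),\qquad F_c(z)=\frac ac\big(1-(1-c)^z\big)\quad(0<c\le1,\ z>0).
\]
For $c\in(0,1]$ let $L=-\log(1-c)\in(0,\infty]$. For $p<p_c$ set
\begin{equation}\label{omega}
\sigma^2(c,p)=\int_0^\infty\omega(t)^2e^{-t}\,dt,\qquad\text{where}\quad \omega(t)=1+\frac ac\int_{\max\{t-L,0\}}^t\omega(s)\,ds .
\end{equation}
For $p\ge p_c$ let $\rho\in[1/2,1)$ be the positive root of $F_c(z)=z$, and let $\theta=F_c'(\rho)\in[0,1)$. At $p=p_c$ one has $\rho=1/2$, and we write $\sigma_c^2=(1-\theta)^{-2}$.

\begin{thm}[\cite{HX}]\label{thHX}
Let $m_n=\max\{\lfloor cn\rfloor,1\}$ with $c\in(0,1)$.
\begin{enumerate}
\item[$(i)$] If $p<p_c$, then $S_n/\sqrt n\dto N(0,\sigma^2(c,p))$.
\item[$(ii)$] If $p=p_c$, then $S_n/\sqrt{n\log n}\dto N(0,\sigma_c^2)$.
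\item[$(iii)$] If $p>p_c$, then $S_n/n^\rho$ converges a.s.\ and in $L^2$.
\end{enumerate}
\end{thm}

Our aim is to remove the restriction on $m_n$ altogether. Let
\[
s_n^2=\Var S_n,\qquad g_n=\E(X_1X_n),\qquad h_n=\E(X_1S_n)=g_1+\dots+g_n .
\]
Thus $g_1=1$ and $g_n=(a/m_n)\sum_{j\in\M_n}g_j$. We shall see that $h_n>0$. The main result is the following dichotomy.

\begin{thm}\label{thmain}
Let $p\in(0,1)$ and let $1\le m_n\le n-1$ be arbitrary.
\begin{enumerate}
\item[$(1)$] (Recurrent regime) If $\sup_ns_n/h_n=\infty$, then a.s.\ the walk visits every integer infinitely often. If in addition $m_n\to\infty$, then
\begin{equation}\label{CLT}
S_n/s_n\dto N(0,1).
\end{equation}
\item[$(2)$] (Transient regime) If $\sup_ns_n/h_n<\infty$, then $h_n\to\infty$ and
\begin{equation}\label{AS}
S_n/h_n\longrightarrow W\qquad\text{a.s.\ and in }L^2,
\end{equation}
where $W$ has no atoms and $\E W^4<3(\E W^2)^2$. In particular, $|S_n|\to\infty$ a.s.\ and \eqref{CLT} fails.
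\item[$(3)$] If $p\le3/4$, then the walk is in the recurrent regime and \eqref{CLT} holds, for every sequence $m_n$.
\item[$(4)$] If $n-m_n$ is non-decreasing and $p>1/2$, then the walk is in the transient regime if and only if
\begin{equation}\label{series}
\sum_{n\ge2}\frac1{(m_ng_n)^2}<\infty .
\end{equation}
Every such memory has a critical point $p_*\in[3/4,1]$: the walk is recurrent for $p<p_*$ and transient for $p>p_*$.
\end{enumerate}
\end{thm}

The hypothesis $m_n\to\infty$ cannot be deleted from (1); see Remark \ref{remex}. Without it there is still an exact criterion for normality. Let $w_{n,k}$ be the coefficient of $X_k$ in the linear form $\E(S_n\mid X_1,\dots,X_k)$, and let $w_n^*=\max_{k\le n}|w_{n,k}|$.

\begin{thm}\label{thcrit}
For every $p\in(0,1)$ and every sequence $m_n$, \eqref{CLT} holds if and only if $w_n^*/s_n\to0$. For $p\ge1/2$ this equivalence remains true when the $U_n$ have arbitrary laws on $\{1,\dots,n-1\}$.
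\end{thm}

The next two theorems identify the regime and the normalization from the size of $m_n$.

\begin{thm}\label{thprop}
Let $\underline c=\liminf m_n/n$ and $\overline c=\limsup m_n/n$. The walk is in the recurrent regime if $p<p_{\overline c}$, and in the transient regime if $p>p_{\underline c}$. If $m_n/n\to c\in(0,1]$, then the following hold.
\begin{enumerate}
\item[$(1)$] (Diffusive regime) If $p<p_c$, then $\sigma^2(c,p)\in(0,\infty)$ and $S_n/\sqrt n\dto N(0,\sigma^2(c,p))$.
\item[$(2)$] (Critical regime) If $p=p_c$, then $h_n$ is regularly varying with index $1/2$. Put $H_n=\sum_{k\le n}h_k^{-2}$. If $H_n\to\infty$, then
\[
\frac{S_n}{h_n\sqrt{H_n}}\dto N(0,\sigma_c^2).
\]
Otherwise the walk is in the transient regime.
\item[$(3)$] (Superdiffusive regime) If $p>p_c$, then \eqref{AS} holds and $h_n$ is regularly varying with index $\rho$.
\end{enumerate}
If moreover $c<1$, $p\ge p_c$ and $\delta_n:=m_n/n-c=O((\log n)^{-\alpha})$ for some $\alpha>1/2$, then for some $h_*\in(0,\infty)$,
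\begin{equation}\label{hasym}
h_n\sim h_*n^\rho\exp\Big\{\kappa\sum_{k=2}^n\frac{\delta_k}k\Big\},\qquad\kappa=\frac{\rho\,(a(1-c)^{\rho-1}-1)}{c(1-\theta)}>0 .
\end{equation}
\end{thm}

Since $p_0=1$, it follows that \eqref{CLT} holds for all $p$ whenever $m_n\to\infty$ and $m_n=o(n)$. The second conjecture of \cite{GS22} makes the more precise assertion
\begin{equation}\label{GS}
\frac{S_n}{\sqrt n}\dto N\Big(0,\frac1{4(1-p)^2}\Big).
\end{equation}

\begin{thm}\label{thsub}
\begin{enumerate}
\item[$(1)$] If $m_n$ is non-decreasing, $m_n\to\infty$, $m_n=o(n)$ and $\sup_nm_{2n}/m_n<\infty$, then \eqref{GS} holds for all $p\in(0,1)$.
\item[$(2)$] Let $\phi_n$ be non-decreasing positive integers with $\phi_n\to\infty$ and $\phi_n=o(n)$. Then \eqref{GS} holds for every non-decreasing $m_n\to\infty$ with $m_n\le\phi_n$ if and only if one of the following is true:
\[
p<\tfrac34;\qquad p=\tfrac34\ \text{ and }\ \phi_n\log\phi_n=o(n);\qquad p>\tfrac34\ \text{ and }\ \phi_n^{4p-2}=O(n).
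\]
\end{enumerate}
\end{thm}

\begin{rem}
When $\delta_n=O(1/n)$, Theorem \ref{thprop} gives Theorem \ref{thHX}, and Theorem \ref{thmain} adds that the limit in $(iii)$ is atomless and non-Gaussian. Part $(ii)$ is sensitive to the exact form of $m_n$. Take $p=p_c$ and $m_n=\lfloor cn+\gamma n/\log n\rfloor$ for large $n$. Then $h_n$ is of order $\sqrt n(\log n)^{\kappa\gamma}$. Hence $S_n$ is asymptotically normal on the scale $\sqrt{n\log n}$ if $2\kappa\gamma<1$, and on the scale $\sqrt{n\log n\log\log n}$ if $2\kappa\gamma=1$. If $2\kappa\gamma>1$, the walk is transient with a non-Gaussian limit.

Theorem \ref{thsub}(1) covers, for instance, $m_n\sim n^\beta$ with $0<\beta<1$ and $m_n\sim n/\log n$, provided $m_n$ is non-decreasing. By Theorem \ref{thsub}(2), a bound $m_n\le\phi_n$ guarantees \eqref{GS} for all $p$ and all non-decreasing $m_n\to\infty$ exactly when $\phi_n\le n^{1/2+o(1)}$.
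\end{rem}

\begin{rem}
Majumdar and Maulik \cite{MM} proved a related dichotomy for walks that recall step $k$ with probability proportional to a fixed regularly varying weight. They also found limits of kurtosis less than $3$, and both types of behavior at criticality. Their martingale relies on the weights not depending on $n$, which excludes a sliding window. Nakano \cite{Nakano} gave sufficient conditions for Gaussian scaling limits under general memory laws, one of which is the convergence of the conditional variances. In the setting of Theorem \ref{thcrit}, the concentration of the conditional variance of $S_n$ is proved rather than assumed.
\end{rem}

The obstacle for general $m_n$ is that the weights $w_{n,k}$ have no scaling limit, so the delay equation used in \cite{HX} is unavailable. We replace it by inequalities that hold uniformly over all memories. Section \ref{sect2} sets up the martingale representation and outlines the argument. Section \ref{sect3} contains the estimates, and Section \ref{sect4} proves the theorems.

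Throughout, $C$ is a positive constant that does not depend on the time indices and may change from line to line. We write $\one_E$ for the indicator of $E$, $\|\cdot\|_q$ for the $\ell^q$ norm, and $A^\tr$ for the transpose of $A$. Inequalities between vectors or matrices are entrywise.

\section{Martingale approach and proof strategy}\label{sect2}

Put $b=|a|<1$ and $\ell_n=n-m_n$. Let $\F_n=\sigma(X_1,\dots,X_n)$, with $\F_0$ trivial, and
\[
\mu_n=\E(X_n\mid\F_{n-1}),\qquad\ep_n=X_n-\mu_n .
\]
Then $|\ep_n|\le2$ and $\E(\ep_n^2\mid\F_{n-1})=1-\mu_n^2\in[1-a^2,1]$. Let $P(n,k)=\PP(U_n=k)$ for $n\ge2$, and $P(1,k)=0$. The matrix $P$ is strictly lower triangular, and $\mu=aPX$. Define
\[
G=\sum_{d\ge0}a^dP^d,\qquad\bG=\sum_{d\ge0}b^dP^d,\qquad w_{n,k}=\sum_{j\le n}G(j,k),\qquad B_n^2=\sum_{k\le n}w_{n,k}^2 .
\]
In particular $w_{k,k}=1$, and $w_{n,k}=0$ for $0\le n<k$. The row sums of $\bG$ are at most $1/(1-b)$, so
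\begin{equation}\label{l1}
\|\bG^\tr f\|_1\le\|f\|_1/(1-b).
\end{equation}
The following representation appears in \cite{HX} and \cite{Nakano}. It shows that the present definition of $w_{n,k}$ agrees with the one in Section 1.

\begin{lemma}\label{lemrep}
We have $X=G\ep$, $S_n=\sum_{k\le n}w_{n,k}\ep_k$, $g_n=G(n,1)$ and $h_n=w_{n,1}$. Moreover,
\begin{align}
w_{n,k}&=1+a\sum_{j\le n}P(j,k)w_{n,j},&&k\le n,\label{back}\\
w_{n,k}&=w_{n-1,k}+\frac a{m_n}(w_{n-1,k}-w_{\ell_n-1,k}),&&k<n,\label{forw}
\end{align}
and
\begin{equation}\label{Bs}
(1-a^2)B_n^2\le s_n^2\le B_n^2,\qquad B_n^2\ge(1-b)^2n .
\end{equation}
All of this except \eqref{forw} holds for arbitrary laws of the $U_n$.
\end{lemma}

\begin{proof}
Solving $X=\ep+aPX$ gives $X=G\ep$. The formulas for $S_n$, $g_n$, $h_n$ and the bounds on $s_n^2$ follow, since $\ep_1=X_1$ and the $\ep_k$ are orthogonal. The identities $G=I+aGP$ and $G=I+aPG$ give \eqref{back} and \eqref{forw}. The row sums of $P^d$ are non-increasing in $d$, so each row sum of $G$ is at least $1-b$; for $a<0$ it is an alternating series. Thus $\sum_kw_{n,k}\ge(1-b)n$, and the Cauchy--Schwarz inequality gives the last bound.
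\end{proof}

The dichotomy comes from a monotonicity property noticed in \cite{HX}. For $a>0$, the ratio $w_{n,k}/h_n$ increases in $n$ to a finite limit $A_k$. Hence $B_n^2/h_n^2$ increases to $\sum_kA_k^2$, and the two regimes correspond to divergence and convergence of this series. Lemma \ref{lemseries} compares it with \eqref{series}.

Two further tools are needed. Lemma \ref{lemrearr} shows by rearrangement that no recent memory amplifies a step more than the full memory does, up to a constant. This is the source of the universal threshold $3/4$ and of the exponents in Theorem \ref{thsub}. Lemma \ref{lemfour} contains two four-point correlation inequalities. One controls the conditional variance in the martingale central limit theorem. The other shows that a single large weight forces the kurtosis below $3$. Lemmas \ref{lemdiff}--\ref{lemsub} then compute the normalizations.

\section{Preliminaries}\label{sect3}

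The first lemma is essentially \cite[Lemma 3.1]{HX}. Its proof does not use the form of $m_n$, and we include it for completeness.

\begin{lemma}\label{lemmono}
If $a\le0$, then $0<w_{n,k}\le1$ for $k\le n$. If $a>0$, then for $k\le j\le n$,
\begin{equation}\label{harn}
1\le w_{n,k}\le\prod_{i=k+1}^n\Big(1+\frac a{m_i}\Big),\qquad w_{n,k}\le w_{j,k}\,w_{n,j}.
\end{equation}
Furthermore, for $a>0$ the ratio $q_{n,k}:=w_{n,k}/h_n$ is non-decreasing in $n$, with limit $A_k\in[1/h_k,1/g_k]$. Consequently
\[
V_n:=B_n^2/h_n^2\ \uparrow\ V_\infty:=\sum_kA_k^2 .
\]
\end{lemma}

\begin{proof}
For $a\le0$, \eqref{forw} is a convex combination with positive weight on $w_{n-1,k}$, and induction applies. For $a>0$ we have $G\ge0$, and the first part of \eqref{harn} follows from \eqref{forw}. Fix $k\le j$, and put $r_n=w_{n,j}/w_{n,k}$ for $n\ge j$ and $r_n=0$ for $n<j$. By \eqref{forw},
\begin{equation}\label{ratio}
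r_n-r_{n-1}=\frac{a\,w_{\ell_n-1,k}}{m_nw_{n,k}}\,(r_{n-1}-r_{\ell_n-1}),\qquad n>j .
\end{equation}
By induction $r_n$ is non-decreasing, so $r_n\ge r_j=1/w_{j,k}$. This proves \eqref{harn}, the monotonicity of $q_{n,k}$, and $A_k\ge1/h_k$.

Finally, $G(i,1)$ is a sum of positive weights over decreasing paths from $i$ to $1$. Keeping only the paths through $k$ gives $G(i,1)\ge G(i,k)g_k$. Hence $h_n\ge g_kw_{n,k}$. Also $g_k>0$, because $P(i,i-1)>0$ for all $i\ge2$.
\end{proof}

The next proof adapts the covering argument behind the one-sided Hardy--Littlewood maximal theorem \cite{HL}.

\begin{lemma}\label{lemrearr}
Let $M\ge1$ be an integer, and let $f$ be finitely supported with $0\le f\le1$ and $\|f\|_1\le M$. For every finite set $E$,
\begin{equation}\label{weak}
\sum_{k\in E}(\bG^\tr f)(k)\le\frac{M^b|E|^{1-b}}{1-b}.
\end{equation}
Consequently,
\begin{equation}\label{conseq}
|w_{n,k}|\le\frac{(n-k+1)^b}{1-b},\qquad\|\bG^\tr f\|_2^2\le\frac{M^{1+b}}{(1-b)^2},\qquad\E\mu_n^2\le\frac{m_n^{b-1}}{(1-b)^2}.
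\end{equation}
\end{lemma}

\begin{proof}
We may assume $E\neq\emptyset$. Let $\xi=\bG\one_E$, so that $\xi=\one_E+bP\xi$ and $0\le\xi\le1/(1-b)$. Put $\Phi(i)=\sup_{|D|=i}\sum_{j\in D}\xi(j)$. Then $\Phi(i)/i$ is non-increasing. We claim that
\begin{equation}\label{sunrise}
\min_{j\in D}(P\xi)(j)\le\Phi(i)/i\qquad\text{whenever }|D|=i .
\end{equation}
This is clear if $1\in D$. Otherwise, take the largest $j\in D$ and select the window $\M_j$. Discard all $j'\in D$ with $j'-1\in\M_j$, and repeat with what remains. The selected windows are disjoint, and their union contains $D-1$, so it has at least $i$ elements. The mean of $\xi$ over this union is at least $\min_DP\xi$ and at most $\Phi(i)/i$. This proves \eqref{sunrise}.

By \eqref{sunrise}, the $i$-th largest value of $P\xi$ on any finite set is at most $\Phi(i)/i$. Hence
\[
\Phi(s)\le\Psi(s):=\min\{s,|E|\}+b\sum_{i=1}^s\frac{\Phi(i)}i .
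\]
For $s\le|E|$ we have $\Psi(s)\le s/(1-b)$. For $s>|E|$ we have $\Psi(s)-\Psi(s-1)\le b\Psi(s)/s$. Since $1-b/s\ge(1-1/s)^b$, this gives $\Psi(s)\le(s/(s-1))^b\Psi(s-1)$. Thus $\Psi(s)\le s^b|E|^{1-b}/(1-b)$ for all $s$. The left side of \eqref{weak} equals $\sum_jf(j)\xi(j)\le\Phi(M)$, which proves \eqref{weak}.

For \eqref{conseq}, first take $f=\one_{[k,n]}$ and $E=\{k\}$. The second bound follows from $\|\cdot\|_2^2\le\|\cdot\|_\infty\|\cdot\|_1$, \eqref{weak} and \eqref{l1}. The third follows from the second, since $\mu_n=(a/m_n)\sum_k(G^\tr\one_{\M_n})(k)\ep_k$.
\end{proof}

Part (2) of the next lemma is a quantitative analogue of Lebowitz's inequality for ferromagnets \cite{Leb}.

\begin{lemma}\label{lemfour}
Let the $U_n$ have arbitrary laws.
\begin{enumerate}
\item[$(1)$] For finitely supported $t\ge0$, we have $\Var\big(\sum_kt_k\mu_k^2\big)\le4\|\bG^\tr t\|_2^2$.
\item[$(2)$] If $a\ge0$, then $3s_n^4-\E S_n^4\ge2(1-a^2)^2(w_n^*)^4$.
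\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Sigma=\bG\,\bG^\tr$. We show by induction on $i+j+k+l$ that
\begin{equation}\label{cov}
|\Cov(X_iX_j,X_kX_l)|\le\Sigma(i,k)+\Sigma(i,l)+\Sigma(j,k)+\Sigma(j,l).
\end{equation}
If $i=j$ or $k=l$, the left side vanishes. If $\{i,j\}$ meets $\{k,l\}$, the right side is at least $1$. Otherwise the four indices are distinct, and by symmetry we may assume that $l$ is the largest. Conditioning on $\F_{l-1}$ gives
\[
\Cov(X_iX_j,X_kX_l)=a\sum_uP(l,u)\Cov(X_iX_j,X_kX_u).
\]
Since $\bG=I+bP\bG$, we have $b\sum_uP(l,u)\Sigma(i,u)=\Sigma(i,l)$ for $i<l$, and likewise for $j$. So \eqref{cov} follows from the induction hypothesis.

Now expand $\mu_k^2=a^2\sum_{i,j}P(k,i)P(k,j)X_iX_j$. By \eqref{cov} and $bP\bG\le\bG$, the variance is at most $4b^4\,t^\tr P\Sigma P^\tr t\le4\,t^\tr\Sigma t$.

(2) Let $r_{ij}=\E(X_iX_j)$ and fix $v\ge1$. From $X=G\ep$ and $G\ge0$ we get $r_{ij}\ge(1-a^2)G(i,v)G(j,v)$. Define the symmetric functions
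\begin{align*}
K(i,j,k,l)&=r_{ij}r_{kl}+r_{ik}r_{jl}+r_{il}r_{jk}-\E(X_iX_jX_kX_l),\\
K_v(i,j,k,l)&=2(1-a^2)^2G(i,v)G(j,v)G(k,v)G(l,v).
\end{align*}
We show $K\ge K_v$ by induction on the sum of the indices. If two indices coincide, say $k=l$, then $K=2r_{ik}r_{jk}\ge K_v$. If they are distinct and $l$ is the largest, then
\[
K(i,j,k,l)=a\sum_uP(l,u)K(i,j,k,u).
\]
The same identity holds for $K_v$. For $l\ne v$ it follows from $G=I+aPG$, and for $l=v$ both sides vanish because $G(i,v)=0$. This completes the induction. Summing over $i,j,k,l\le n$ gives $3s_n^4-\E S_n^4\ge2(1-a^2)^2w_{n,v}^4$.
\end{proof}

\begin{lemma}\label{lemanti}
Let the $U_n$ have arbitrary laws. There is $\delta_0=\delta_0(p)>0$ with the following property. If $k\ge0$ and $R=\sum_{j>k}t_j\ep_j$, where the $t_j$ are deterministic and $0<\tau^2:=\sum_{j>k}t_j^2<\infty$, then
\[
\PP(|R|>x\tau\mid\F_k)\le2e^{-x^2/8}\quad(x>0),\qquad\PP(\pm R>\delta_0\tau\mid\F_k)\ge\delta_0 .
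\]
\end{lemma}

\begin{proof}
The first bound is the Azuma--Hoeffding inequality. Write $\E_k$ and $\PP_k$ for conditioning on $\F_k$. Then $\E_kR=0$, $(1-a^2)\tau^2\le\E_kR^2\le\tau^2$ and $\E_kR^4\le C\tau^4$. H\"older's inequality gives
\[
2\E_kR^+=\E_k|R|\ge(\E_kR^2)^{3/2}(\E_kR^4)^{-1/2}\ge\tau/C .
\]
On the other hand, $\E_kR^+\le\delta_0\tau+\tau\PP_k(R>\delta_0\tau)^{1/2}$. Take $\delta_0$ small, and argue in the same way for $-R$.
\end{proof}

\begin{lemma}\label{lemseries}
Let $a>0$, $\underline g_j=\min_{i\le j}g_i$, and $z_j=1/(m_j\underline g_j)$ for $j\ge2$.
\begin{enumerate}
\item[$(1)$] If $\|z\|_2<\infty$, then $V_\infty<\infty$.
\item[$(2)$] If $\ell_n$ is non-decreasing, then $\underline g_j=g_j$, and $V_\infty<\infty$ implies $\|z\|_2<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $j\ge2$ and let $\xi=G\one_{[1,j-1]}$. For $i<j$ we have
\[
\xi(i)\le\frac1{1-a}\le\frac{g_i}{(1-a)\underline g_j}.
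\]
For $i\ge j$, both $\xi$ and $g$ satisfy $x(i)=a(Px)(i)$. Hence $\xi(i)\le g_i/((1-a)\underline g_j)$ for all $i$. Summing over $i\le n$ gives $\sum_{k<j}w_{n,k}\le h_n/((1-a)\underline g_j)$. Now multiply \eqref{back} by $w_{n,k}$ and sum over $k$:
\[
B_n^2=\sum_kw_{n,k}+a\sum_{j=2}^n\frac{w_{n,j}}{m_j}\sum_{k\in\M_j}w_{n,k}\le\frac n{1-a}+\frac{h_n}{1-a}\sum_{j=2}^nw_{n,j}z_j .
\]
Since $m_jg_j\le h_n$ for $2\le j\le n$, we have $n/h_n^2\le1+\|z\|_2^2$. Therefore
\[
(1-a)V_n\le1+\|z\|_2^2+\|z\|_2\sqrt{V_n},
\]
and $V_n$ is bounded.

(2) We have $g_2=a<g_1$. Suppose $g_1\ge\dots\ge g_n$. The mean of $g$ over $[\ell_{n+1},n]$ is then at most its mean over $[\ell_n,n-1]$, so $g_{n+1}\le g_n$. Thus $g$ is non-increasing.

Fix $k$, and put $\psi(j)=a\sum_{i\le k}P(j,i)g_i$ for $j>k$ and $\psi(j)=0$ for $j\le k$. The vector $x=g\one_{(k,\infty)}$ solves $x=\psi+aPx$, so $x=G\psi$. For $j>k$ we have $\ell_j\ge\ell_{k+1}$, whence
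\[
\psi(j)\le aP(j,k)\sum_{i=\ell_{k+1}}^kg_i=P(j,k)/z_{k+1}.
\]
As $aGP=G-I$, this gives $az_{k+1}g_n\le G(n,k)$ for $n>k$. Summing, $az_{k+1}(h_n-h_k)\le w_{n,k}$. If $V_\infty<\infty$, then $h_n\to\infty$ by \eqref{Bs}, and so $az_{k+1}\le A_k$.
\end{proof}

We turn to proportional memories. Since $F_c(1/2)=a/(1+\sqrt{1-c})$,
\begin{equation}\label{sign}
F_c(1/2)-1/2\ \text{ has the sign of }\ p-p_c .
\end{equation}
This also holds for $c=0$ if we set $F_0(z)=az$.

\begin{lemma}\label{lemdiff}
If $m_n/n\to c\in(0,1]$ and $p<p_c$, then $B_n^2/n\to\sigma^2(c,p)\in(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and put $\omega_{n,k}=\omega(\log(n/k))$. Uniformly in $\varepsilon n\le k\le n$, a Riemann sum approximation and \eqref{omega} give
\[
1+a\sum_{j\le n}P(j,k)\omega_{n,j}=1+\frac ac\int_k^{\min\{n,\,k/(1-c)\}}\omega\Big(\log\frac ny\Big)\frac{dy}y+o(1)=\omega_{n,k}+o(1).
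\]
Subtracting \eqref{back} and solving the resulting triangular system, we get
\[
|w_{n,k}-\omega_{n,k}|\le o(1)\sum_{j\le n}\bG(j,k).
\]
The last sum is bounded for $k\ge\varepsilon n$, by \eqref{harn} with $b$ in place of $a$. Hence $w_{n,\lceil nx\rceil}\to\omega(-\log x)$ for each $x\in(0,1]$.

Next we show that $|w_{n,k}|\le C(n/k)^z$ for some $z<1/2$. This is clear for $a\le0$. For $a>0$, use \eqref{sign} to choose $z\in(0,1/2)$ with $F_c(z)<z$. As $k\to\infty$,
\[
a\sum_jP(j,k)(k/j)^z\longrightarrow\frac ac\int_1^{1/(1-c)}x^{-z-1}dx=\frac{F_c(z)}z<1 .
\]
So the left side is at most some $\vartheta<1$ for all $k\ge K$, say. Backward induction on $k$ in \eqref{back} gives $w_{n,k}\le(n/k)^z/(1-\vartheta)$ for $K\le k\le n$. For $k<K\le n$ use $w_{n,k}\le w_{K,k}w_{n,K}$. By dominated convergence,
\[
\frac{B_n^2}n=\int_0^1w_{n,\lceil nx\rceil}^2\,dx\longrightarrow\int_0^1\omega(-\log x)^2dx=\sigma^2(c,p)<\infty .
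\]
The limit is positive by \eqref{Bs}.
\end{proof}

\begin{lemma}\label{lemsuper}
Let $m_n/n\to c\in(0,1]$ and $p\ge p_c$.
\begin{enumerate}
\item[$(1)$] The sequence $h_n$ is regularly varying with index $\rho$.
\item[$(2)$] The quantities $Q_{n,k}=h_kq_{n,k}$ satisfy $1\le Q_{n,k}\le C$ for $k\le n$, and $Q_{n,k}\to1/(1-\theta)$ as $\min\{k,n/k\}\to\infty$.
\item[$(3)$] Formula \eqref{hasym} holds under the hypotheses stated there.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c<1$, the function $F_c$ is strictly concave, with $F_c(0)=0$, $F_c(1/2)\ge1/2$ and $F_c(1)=a<1$. Hence $aL/c=F_c'(0)>1$, $\rho\in[1/2,1)$, and $\theta=(aL/c)(1-c)^\rho<1$. For $c=1$ we have $\rho=a$ and $\theta=0$.

(1) Put $y_n=n\log(h_n/h_{n-1})>0$ for $n\ge2$, and $y_1=\infty$. By \eqref{forw} with $k=1$,
\begin{equation}\label{yn}
y_n=\frac{an}{m_n}\big(1-e^{-T_n}\big)\big(1+O(1/n)\big),\qquad T_n=\sum_{j\in\M_n}\frac{y_j}j .
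\end{equation}
In particular $(y_n)_{n\ge2}$ is bounded. Note that $\sum_{j\in\M_n}1/j\to L$, and choose a finite $L'<L$ with $aL'/c>1$. If $y_j\ge z$ for all $j<n$, then \eqref{yn} gives $y_n\ge(a/c-o(1))(1-e^{-L'z})$, where the $o(1)$ does not depend on $z$. There are $N$ and $z_0>0$ such that this lower bound is at least $z$ whenever $n\ge N$ and $z\le z_0$. Taking $z=\min\{z_0,y_2,\dots,y_N\}$, we obtain $\inf_ny_n>0$ by induction.

If $c=1$, it follows that $T_n\to\infty$ and $y_n\to a=\rho$. If $c<1$, let $y_-$ and $y_+$ be the lower and upper limits of $y_n$. By \eqref{yn}, $y_-\ge F_c(y_-)$ and $y_+\le F_c(y_+)$. As $y_->0$, this forces $y_-=y_+=\rho$. In both cases $h_n=\exp\{\sum_{j=2}^ny_j/j\}$ is regularly varying with index $\rho$.

(2) Let $\beta_n=ah_{\ell_n-1}/(m_nh_n)$, with $h_0=0$. By (1), $n\beta_n\to(a/c)(1-c)^\rho$. We claim that
\begin{equation}\label{Gam}
\sum_{i:\,j\in\M_i}\beta_i\longrightarrow\theta\qquad(j\to\infty).
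\end{equation}
For $c<1$, the range of summation is $j<i\le j/(1-c)$ up to $o(j)$ terms, and \eqref{Gam} follows. For $c=1$ and fixed $R$, the terms with $i\le Rj$ contribute $o(1)$. The others satisfy $\beta_i\le Ch_j/(ih_i)\le Ci^{-1}(j/i)^{\rho/2}$, so they contribute at most $CR^{-\rho/2}$.

Fix $k$ and let $d_j=Q_{j,k}-Q_{j-1,k}\ge0$, where $Q_{j,k}=0$ for $j<k$. Then $d_k=1$, and \eqref{ratio} reads $d_i=\beta_i\sum_{j\in\M_i}d_j$ for $i>k$. Hence
\[
Q_{n,k}=1+\sum_{j=k}^nd_j\sum_{i\le n:\,j\in\M_i}\beta_i .
\]
For small $\varepsilon>0$ and large $k$, \eqref{Gam} gives $Q_{n,k}\le1/(1-\theta-\varepsilon)$. For the remaining $k$ we have $Q_{n,k}\le h_k/g_k$. As $Q_{n,k}\ge1$, this settles the case $c=1$. If $c<1$ and $k$ is large, the restriction $i\le n$ is void for $k\le j\le n':=\lfloor(1-c)n/2\rfloor$. Thus $Q_{n,k}\ge1+(\theta-\varepsilon)Q_{n',k}$. Iterating shows that the lower limit of $Q_{n,k}$ is at least $1/(1-\theta+\varepsilon)$.

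(3) Put $\eta_n=(\log n)^{-\alpha}$, $x_n=y_n-\rho$ and $Z_n=\sum_{j\in\M_n}x_j/j$. Both $x_n$ and $Z_n$ tend to $0$. By \eqref{yn} and Taylor's formula,
\begin{align}
x_n&=\frac a{c+\delta_n}\big(1-(1-c-\delta_n)^\rho e^{-Z_n}\big)-\rho+O(1/n)\notag\\
&=(1-\theta)\kappa\delta_n+\frac\theta LZ_n+O(\eta_n^2+Z_n^2).\label{xn}
\end{align}
Hence there is $\theta'<1$ such that $|x_n|\le C\eta_n+\theta'\max_{j\in\M_n}|x_j|$ for large $n$. Since $\eta_{\ell_n}\sim\eta_n$, induction gives $x_n=O(\eta_n)$. The error in \eqref{xn} is therefore $O(\eta_n^2)$. At the same cost we may replace $Z_n$ by $\sum_{(1-c)n\le j<n}x_j/j$.

Now divide \eqref{xn} by $n$ and sum over $n_0\le n\le N$, with $n_0$ large and fixed. We have $\sum\eta_n^2/n<\infty$, $\sum_{j<n\le j/(1-c)}1/n=L+O(1/j)$, and $\sum_{(1-c)N\le j\le N}|x_j|/j\to0$. Exchanging the order of summation gives
\[
\sum_{n=2}^N\frac{x_n}n=(1-\theta)\kappa\sum_{n=2}^N\frac{\delta_n}n+\theta\sum_{j=2}^N\frac{x_j}j+\text{const}+o(1),
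\]
which yields \eqref{hasym}. Finally, $1=F_c(\rho)/\rho=(a/c)\int_{1-c}^1x^{\rho-1}dx<a(1-c)^{\rho-1}$, so $\kappa>0$.
\end{proof}

The last lemma concerns the deviation of the weights from the constant $1/(1-a)$.

\begin{lemma}\label{lemsub}
Let $m_n$ be non-decreasing. For $n\ge2$ put $u_k=w_{n,k}-1/(1-a)$, $1\le k\le n$, and let $u_{(i)}$ be the $i$-th largest of the $|u_k|$.
\begin{enumerate}
\item[$(1)$] $\|u\|_1\le Cm_n$.
\item[$(2)$] If $a>0$, then $u_{(i)}\le C(m_n/i)^a$.
\item[$(3)$] If $m_n=o(n)$ and $\sup_nm_{2n}/m_n<\infty$, then $\|u\|_\infty\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_k=\sum_{j\le n}P(j,k)$ and $\zeta_k=(\pi_k-1)\one_{[1,n]}(k)$. By \eqref{back},
\begin{equation}\label{uzeta}
u=\frac a{1-a}\,G^\tr\zeta .
\end{equation}

(1) Let $k\le n-m_n$. Every $j$ with $k<j\le k+m_{k+1}$ satisfies $j\le n$ and $k\in\M_j$. Hence
\[
1-\pi_k\le\sum_{j=k+1}^{k+m_{k+1}}\Big(\frac1{m_{k+1}}-\frac1{m_j}\Big)=\sum_{j=k+1}^{k+m_{k+1}}\ \sum_{i=k+1}^{j-1}\Big(\frac1{m_i}-\frac1{m_{i+1}}\Big).
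\]
A given $i$ occurs for at most $m_i^2$ pairs $(k,j)$, and $m_i^2(1/m_i-1/m_{i+1})\le m_{i+1}-m_i$. So these $k$ contribute at most $m_n$ to $\sum_k\zeta_k^-$. The last $m_n$ values of $k$ also contribute at most $m_n$. Since $\sum_k\zeta_k=-1$, we get $\|\zeta\|_1\le4m_n$. Now apply \eqref{uzeta} and \eqref{l1}.

(2) Partition $\{2,\dots,n\}$ into the nonempty intervals $J_r=\{j\le n:2^r\le m_j<2^{r+1}\}$. The terms $j\in J_r$ contribute at most $2$ to $\pi_k$. They contribute nothing unless $k\in J_r$ or $k\in D_r$, where $D_r$ consists of the at most $2^{r+1}$ positive integers within distance $2^{r+1}$ to the left of $J_r$. Thus $\pi_k\le2+2\sum_r\one_{D_r}(k)$, and
\[
|\zeta|\le\min\{|\zeta|,1\}+2\sum_{r}\one_{D_r}.
\]
Apply \eqref{weak} to each term on the right. By \eqref{uzeta},
\[
\sum_{k\in E}|u_k|\le C|E|^{1-a}\Big(m_n^a+\sum_{2^r\le m_n}2^{ra}\Big)\le C|E|^{1-a}m_n^a .
\]
Take for $E$ the positions of the $i$ largest values.

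(3) By Lemma \ref{lemmono} we may assume $a>0$. Let $\tau_j=\sum_{i=2}^j1/m_i$. If $k\in\M_j$, then $\tau_j-\tau_k\le m_j/m_{\ell_j+1}$. This is bounded by a constant $C_0$, because $\ell_j\ge j/2$ for large $j$. Hence $P^d(j,k)=0$ unless $d\ge(\tau_j-\tau_k)/C_0$. Also $P^d(j,k)\le\max_iP(i,k)\le1/m_{k+1}$ for $d\ge1$. So for some $\eta>0$,
\[
G(j,k)\le\frac C{m_{k+1}}e^{-2\eta(\tau_j-\tau_k)},\qquad j>k .
\]
The doubling condition gives $m_j/m_{k+1}\le C(j/k)^{C_1}$ for some $C_1$. Since $m_i=o(i)$, we have $(j/k)^{C_1}\le Ce^{\eta(\tau_j-\tau_k)}$. Therefore
\[
w_{n,k}\le1+C\sum_{j>k}(\tau_j-\tau_{j-1})e^{-\eta(\tau_j-\tau_k)}\le1+C/\eta .\qedhere
\]
\end{proof}

\section{Proof of main results}\label{sect4}

We begin with the criterion for normality, on which the other proofs rely.

\begin{proof}[Proof of Theorem \ref{thcrit}]
Suppose $w_n^*/s_n\to0$. The martingale differences $w_{n,k}\ep_k/s_n$ then tend to $0$ uniformly. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, \eqref{CLT} follows if their total conditional variance $s_n^{-2}\sum_kw_{n,k}^2(1-\mu_k^2)$ tends to $1$ in probability. This quantity has mean $1$. By Lemma \ref{lemfour}(1) and \eqref{Bs}, it suffices to prove
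\begin{equation}\label{goal}
\|\bG^\tr t\|_2^2=o(B_n^4),\qquad t_k=w_{n,k}^2 .
\end{equation}

If $a<0$, then $0\le t\le\one_{[1,n]}$. The left side of \eqref{goal} is $O(n^{1+b})$ by \eqref{conseq}, while $B_n^4\ge(1-b)^4n^2$.

If $a\ge0$, we allow arbitrary laws. By \eqref{back}, the vector $w=(w_{n,k})_k$ satisfies $aP^\tr w\le w$. Hence $a^d(P^\tr)^dt\le(w_n^*)^2$ for every $d$. Also $(P^\tr)^dt\le B_n^2$, since the entries of $P^d$ are at most $1$. Use the first bound for $d<D$ and the second for $d\ge D$. With \eqref{l1}, this gives
\[
\|G^\tr t\|_2^2\le\|G^\tr t\|_\infty\|G^\tr t\|_1\le\Big(D(w_n^*)^2+\frac{a^DB_n^2}{1-a}\Big)\frac{B_n^2}{1-a}.
\]
Letting $n\to\infty$ and then $D\to\infty$ proves \eqref{goal}.

Conversely, suppose \eqref{CLT} holds. If $a<0$, then $w_n^*/s_n\to0$ by Lemma \ref{lemmono} and \eqref{Bs}. If $a\ge0$, the uniform tail bound in Lemma \ref{lemanti} gives $\E S_n^4/s_n^4\to3$. Lemma \ref{lemfour}(2) then forces $w_n^*/s_n\to0$.
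\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
If $a\le0$, then $0<h_n\le w_n^*\le1$ and $s_n\to\infty$. So the walk is in the recurrent regime and \eqref{CLT} holds. If $a>0$, then by \eqref{Bs} and Lemma \ref{lemmono}, the walk is in the transient regime exactly when $V_\infty<\infty$.

(1) For each fixed $k$ we have $w_{n,k}=o(B_n)$. Indeed, for $a>0$, $w_{n,k}/B_n\le A_k/\sqrt{V_n}$. Hence $|\sum_{j\le k}w_{n,j}\ep_j|\le2\sum_{j\le k}w_{n,j}=o(B_n)$, and $\sum_{j>k}w_{n,j}^2\sim B_n^2$. By Lemma \ref{lemanti},
\[
\PP(S_n>\delta_0B_n/2\mid\F_k)\ge\delta_0\qquad\text{for all large }n .
\]
Fatou's lemma gives $\PP(\limsup_nS_n=\infty\mid\F_k)\ge\delta_0$ for every $k$. By L\'evy's zero--one law, $\limsup S_n=\infty$ a.s. By symmetry $\liminf S_n=-\infty$ a.s., so every integer is visited infinitely often.

Suppose also that $m_n\to\infty$ and $a>0$. Fix an integer $R$, and choose $K$ with $m_j\ge R$ for $j>K$. By \eqref{harn}, $w_{j,k}\le e$ whenever $K\le k\le j\le k+R$. Let $K\le k\le n$. If $n\le k+R$, then $w_{n,k}\le e$. Otherwise \eqref{harn} gives $w_{n,j}\ge w_{n,k}/e$ for $k\le j\le k+R$, so $w_{n,k}\le eB_n/\sqrt R$. The indices $k<K$ were dealt with above. Thus $\limsup w_n^*/B_n\le e/\sqrt R$ for every $R$, and Theorem \ref{thcrit} gives \eqref{CLT}.

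(2) Here $a>0$ and $V_\infty<\infty$, so $h_n\to\infty$ by \eqref{Bs}. Since $q_{n,k}\uparrow A_k$, Lemma \ref{lemanti} shows that
\[
Y_n:=\frac{S_n}{h_n}=\sum_kq_{n,k}\ep_k\longrightarrow W:=\sum_kA_k\ep_k\qquad\text{in }L^4 .
\]
For $i\le j$, monotonicity gives $\sum_k(q_{j,k}-q_{i,k})^2\le V_j-V_i$. Hence $\E(Y_j-Y_i)^4\le C(V_j-V_i)^2$. For any sequence satisfying such a bound with $V_j$ non-decreasing, the maximal inequality \cite[Theorem 10.2]{Bill} gives
\[
\PP\Big(\sup_{j\ge n}|Y_j-Y_n|>x\Big)\le Cx^{-4}(V_\infty-V_n)^2 .
\]
The right side tends to $0$, so $Y_n$ converges a.s.

Dividing the inequality in Lemma \ref{lemfour}(2) by $h_n^4\le(w_n^*)^4$, we obtain
\[
\E W^4\le3(\E W^2)^2-2(1-a^2)^2 .
\]
All the $A_j$ are positive, so Lemma \ref{lemanti} applies to $\sum_{j>k}A_j\ep_j$. It gives $\PP(W=x\mid\F_k)\le1-\delta_0$ for all $x$ and $k$. By L\'evy's zero--one law, $\PP(W=x)=0$.

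(3) Let $0<a\le1/2$. By \eqref{conseq}, $w_{j,k}^2\le4(j-k+1)$. With $s=n-k+1$, \eqref{harn} gives
\[
B_n^2\ge\sum_{j=k}^n\frac{w_{n,k}^2}{w_{j,k}^2}\ge\frac{w_{n,k}^2}4\log(s+1).
\]
Also $B_n^2\ge n$. Therefore
\[
\frac{w_{n,k}^2}{B_n^2}\le4\min\Big\{\frac sn,\frac1{\log(s+1)}\Big\}\le\frac8{\log n},
\]
as one sees by separating the cases $s\le\sqrt n$ and $s>\sqrt n$. Theorem \ref{thcrit} gives \eqref{CLT}, and by (2) this excludes the transient regime.

(4) The criterion is Lemma \ref{lemseries}. Each $g_n$ is a polynomial in $a$ with non-negative coefficients, so the series in \eqref{series} is non-increasing in $p\in(1/2,1)$. Together with (3), this gives the critical point.
\end{proof}

\begin{rem}\label{remex}
For $p>3/4$, a recurrent walk need not satisfy \eqref{CLT}. Let $N_1=2$ and $N_{i+1}=N_i^3$. Put $m_{N_i+j}=j$ for $1\le j\le N_i$, and $m_n=1$ otherwise. Where $m_n=1$, the sequence $g_n$ decays geometrically, so $h_{N_{i+1}}\le CN_i=o(s_{N_{i+1}})$. The walk is therefore recurrent. On the other hand, $w_{2N_i,N_i}=\prod_{j\le N_i}(1+a/j)\ge N_i^a$, while \eqref{weak} gives $B_n^2\le C\sum_{j\le n}(n/j)^{2a}\le Cn^{2a}$. By Theorem \ref{thcrit}, \eqref{CLT} fails.
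\end{rem}

Suppose that $m_n\to\infty$ and the walk is in the recurrent regime. Then $\E\mu_k^2\to0$ by \eqref{conseq}, and $w_n^*=o(B_n)$. Hence $s_n^2=\sum_kw_{n,k}^2(1-\E\mu_k^2)\sim B_n^2$, and
\begin{equation}\label{CLTB}
S_n/B_n\dto N(0,1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thprop}]
For the first assertion we may assume $a>0$. For $z\in(0,1)$ put $f_j=j^{z-1}$. Passing to subsequences along which $m_n/n$ converges, we see that
\[
\frac{a(Pf)(n)}{f_n}=\frac{F_{m_n/n}(z)}z+o(1).
\]
Moreover, $F_c(z)/z=(a/c)\int_{1-c}^1x^{z-1}dx$ is continuous and increasing in $c\in[0,1]$.

If $p<p_{\overline c}$, take $z=1/2$. By \eqref{sign}, $a(Pf)(n)\le f_n$ for large $n$. Induction gives $g_n\le Cn^{-1/2}$, so $h_n\le C\sqrt n$ and $V_\infty\ge\sum_kh_k^{-2}=\infty$.

If $p>p_{\underline c}$, then $\underline c>0$, and we can choose $z\in(1/2,1)$ with $F_{\underline c}(z)>z$. Now $a(Pf)(n)\ge f_n$ for large $n$, and induction gives $g_n\ge n^{z-1}/C$. Thus $m_n\underline g_n\ge n^z/C$, and $V_\infty<\infty$ by Lemma \ref{lemseries}(1).

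Now let $m_n/n\to c\in(0,1]$. Part (1) follows from \eqref{CLTB} and Lemma \ref{lemdiff}. Part (3) and \eqref{hasym} follow from the first assertion and Lemma \ref{lemsuper}. For (2), write $V_n=\sum_{k\le n}Q_{n,k}^2h_k^{-2}$. By Lemma \ref{lemsuper}(2), $H_n\le V_n\le CH_n$. So the walk is in the transient regime exactly when $H_n$ is bounded.

Suppose $H_n\to\infty$. As $h_k^{-2}$ is regularly varying with index $-1$, the sequence $H_n$ is slowly varying \cite[Proposition 1.5.9a]{BGT}. Hence, for fixed $R$, the terms with $k\le R$ or $k>n/R$ contribute $o(H_n)$ to both $H_n$ and $V_n$. Lemma \ref{lemsuper}(2) now gives $V_n\sim H_n/(1-\theta)^2$, and \eqref{CLTB} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsub}]
Let $m_n$ be non-decreasing, with $m_n\to\infty$ and $m_n=o(n)$. By Theorem \ref{thprop} the walk is in the recurrent regime, so \eqref{CLTB} holds. By Lemma \ref{lemsub}(1),
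\[
B_n^2=\frac n{(1-a)^2}+O(m_n)+\|u\|_2^2 .
\]
Since $1-a=2(1-p)$, we conclude that \eqref{GS} holds if and only if $\|u\|_2^2=o(n)$.

If $u$ is uniformly bounded, then $\|u\|_2^2\le Cm_n=o(n)$. By Lemmas \ref{lemsub}(3) and \ref{lemmono}, this proves part (1) and the case $a\le0$ of part (2).

Let $a>0$. By Lemma \ref{lemsub}(2), $u_{(i)}\le C$ for $i>m_n$. Hence, for every integer $R\ge0$,
\begin{equation}\label{u2}
\|u\|_2^2\le R\,u_{(1)}^2+C\sum_{R<i\le m_n}(m_n/i)^{2a}+Cm_n .
\end{equation}
With $R=0$, this is $O(m_n)$ for $a<1/2$, $O(m_n\log m_n)$ for $a=1/2$, and $O(m_n^{2a})$ for $a>1/2$. This proves sufficiency for $p\le3/4$. If $a>1/2$ and $m_n^{2a}=O(n)$, it shows that $B_n^2=O(n)$. Since $w_n^*=o(B_n)$, we get $u_{(1)}^2=o(n)$. Then \eqref{u2} gives $\limsup\|u\|_2^2/n\le CR^{1-2a}$ for every $R\ge1$. Sufficiency follows on letting $R\to\infty$.

For necessity, suppose that $a\ge1/2$ and the stated condition on $\phi_n$ fails. Then there is $\delta>0$ such that, for every $K\ge1$, infinitely many $N$ satisfy
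\begin{equation}\label{bad}
\sum_{i=K+1}^{\phi_N+1}\Big(\frac{\phi_N+1}i\Big)^{2a}\ge2\delta N .
\end{equation}
Indeed, for $a=1/2$ the sum is asymptotic to $\phi_N\log\phi_N$. For $a>1/2$ its first term suffices, because $\phi_N^{2a}/N$ is unbounded.

We construct $m_n$ in stages, starting from $m_2=1$. Suppose it is defined up to time $N_0$, with last value $K$. Choose $N>N_0$ satisfying \eqref{bad} and $K<\phi_N\le N$. Put $N'=N+\phi_N-K\le2N$, and set
\[
m_j=K\quad(N_0<j\le N),\qquad m_j=K+j-N\quad(N<j\le N').
\]
The resulting sequence is non-decreasing, tends to infinity, and satisfies $m_j\le\min\{\phi_j,j-1\}$.

For $N\le j\le N'$ we have $\ell_j=N-K$. So \eqref{forw} gives, for $N\le k\le N'$,
\[
w_{N',k}=\prod_{i=m_k+1}^{\phi_N}\Big(1+\frac ai\Big)\ge\Big(\frac{\phi_N+1}{m_k+1}\Big)^a .
\]
By \eqref{bad}, $\sum_{k=N}^{N'}w_{N',k}^2\ge\delta N'$. This sum has at most $\phi_N=o(N')$ terms. Thus $\|u\|_2\ge\sqrt{\delta N'}-o(\sqrt{N'})$ at the times $n=N'$, and \eqref{GS} fails.
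\end{proof}

\end{document}
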